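\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A noncommutative Arnold--Brieskorn theorem]{Projective spectrum and a noncommutative Arnold--Brieskorn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=(A_1,\dots,A_n)$ be a tuple whose span contains the identity and which generates a finite dimensional algebra $\B$. Let $P^c_N(A)$ be the set of tuples $X$ of $N\times N$ matrices for which $A(X)=\sum A_j\otimes X_j$ is invertible. We prove that the pencil $P_N^c(A)\to GL_N(\B)$ is a $(2N-8\dim\B)$-connected map for $N>4\dim \B$. In this range the homotopy groups of $P_N^c(A)$ are those of a product of unitary groups, and its cohomology is freely generated by the high-order Jacobi forms that Cade and Yang attach to cyclic cocycles. This is a noncommutative counterpart of the Arnold--Brieskorn theorem on hyperplane arrangements. The range is best possible apart from the constant $8$. The same method determines, in a similar range, the homotopy type of the complement of the singularity locus of any nonzero noncommutative polynomial. For tuples in a Banach algebra, the limit $N\to\infty$ recovers topological $K$-theory.
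\end{abstract}
\maketitle

\section{Introduction}

A joint spectrum is useful to the extent that its geometry reflects the algebra of the operators. For commutative Banach algebras this relation is well understood; for instance, the topology of the maximal ideal space determines the $K$-theory of the algebra (see [Ta]). For a possibly noncommuting tuple $A=(A_1,\dots,A_n)$ in a unital algebra $\B$, Yang [Ya] introduced the {\em projective spectrum} $P(A)$. It consists of the points $z\in\cc^n$ at which $A(z)=\sum z_jA_j$ fails to be invertible. Its complement $P^c(A)$ carries the Maurer--Cartan form $\omega_A=A(z)^{-1}dA(z)$. Cade and Yang [CY] showed that evaluating cyclic cocycles on $\omega_A$ gives a map
\[
\kappa: HC^q(\B)\longrightarrow H^{q+1}(P^c(A),\cc).
\]
The question behind both papers, raised in the last section of [Ya], is when $\omega_A$ accounts for all of the cohomology of $P^c(A)$. Two examples show what is at stake.

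\begin{exam}
If the $A_j$ are commuting matrices and $P^c(A)\neq\emptyset$, then $P(A)$ is a finite union of hyperplanes $\{\ell_i=0\}$. By the theorem of Arnold and Brieskorn [Br], the ring $H^*(P^c(A),\cc)$ is generated by the forms $d\ell_i/\ell_i$. These are the images under $\kappa$ of the characters of the algebra generated by $A$.
\end{exam}

\begin{exam}\label{ex:cubic}
Let $A=(I,A_2,A_3)$ consist of $3\times3$ matrices, and suppose that $\det A(z)$ defines a smooth plane cubic $C$. Then $A$ generates $M_3(\cc)$, and $H^2(P^c(A),\cc)\cong H^1(C,\cc)$ has dimension $2$. Every class in the ring generated by the image of $\kappa$ is pulled back from $GL_3(\cc)$, and $H^2(GL_3(\cc),\cc)=0$. So the literal noncommutative extension of the Arnold--Brieskorn theorem is false.
\end{exam}

We show that the extension becomes true, in a range of degrees, once the variables $z_j$ are allowed to be matrices. Put
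\[
P_N^c(A)=\Big\{X\in M_N(\cc)^n:\ A(X)=\sum_jA_j\otimes X_j\ \text{ is invertible}\Big\}.
\]
This is the ordinary projective resolvent set of the amplified tuple $(A_j\otimes E_{kl})$. Suppose that the span of $A$ contains $1$ and that $A$ generates a finite dimensional algebra $\B$. Our main result (Theorems \ref{thm:main} and \ref{thm:AB}) says that for $N>4\dim\B$ the map
\[
P_N^c(A)\longrightarrow GL_N(\B),\qquad X\longmapsto A(X),
\]
is $(2N-8\dim \B)$-connected. Below this degree the homotopy groups and the integral cohomology of $P_N^c(A)$ depend only on the number of simple $\B$-modules, and the image of $\kappa$ generates the complex cohomology. The coefficient $2$ cannot be increased, and $8$ cannot be replaced by a number less than $1$ (Example \ref{ex:sharp}). There is a version for arbitrary matrix tuples. It implies that essentially distinct irreducible noncommutative polynomials behave, homotopically, like independent matrix variables (Theorem \ref{thm:poly}). For infinite dimensional Banach algebras we obtain no range, but we identify the limit of the spaces $P_N^c(A)$ (Theorem \ref{thm:banach}).

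The closest earlier work concerns the hypersurfaces $\det A(X)=0$, which are called free loci. Klep and Vol\v{c}i\v{c} [KV] showed that the free locus of a monic pencil determines the algebra generated by its coefficients modulo the radical. Helton, Klep and Vol\v{c}i\v{c} [HKV1], [HKV2] proved that an irreducible pencil or polynomial has irreducible determinant for all large $N$. In topological terms this computes $H_1$ of the complement, and our theorem extends it to higher homology and to homotopy. Pascoe [Pa] introduced fundamental groups of free sets that involve all sizes $N$ at once, and proved that they are abelian. Here we find that the ordinary fundamental group at a single large size is already free abelian.

The Lefschetz theorems for generic linear sections [HL] do not apply to our problem, since the matrices $A(X)$ form a very special subspace of $M_N(\B)$. We follow instead the idea behind Vassiliev's treatment of discriminants ([Va], see also [Au]), and compare the two spaces by counting singular elements together with subspaces of their kernels. The new ingredient is an estimate for the subspaces that impose too few conditions on $X$.

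\section{Preliminaries}

A map is {\em $k$-connected} if it is bijective on $\pi_q$ for $q<k$ and surjective for $q=k$. It is {\em homologically $k$-connected} if the same holds for integral homology. We use the following consequence of general position several times.

\medskip
\noindent (GP) {\em If $Z$ is a closed subvariety of complex codimension at least $\gamma$ in a smooth variety $Y$, then $Y\setminus Z\to Y$ is $(2\gamma-1)$-connected.}
\medskip

A cyclic $q$-cocycle $\phi$ on $\B$ extends to a cyclic cocycle on $M_N(\B)$ by
\[
(\phi\#\tr)(a_0\otimes x_0,\dots,a_q\otimes x_q)=\phi(a_0,\dots,a_q)\tr(x_0\cdots x_q)
\]
(see [Co]). Write $\omega_A=A(X)^{-1}dA(X)$ also for the amplified tuple. The map of [CY] then takes the form
\[
\kappa_N:HC^q(\B)\to H^{q+1}(P_N^c(A),\cc),\qquad \kappa_N(\phi)=(\phi\#\tr)(\omega_A,\dots,\omega_A).
\]

Most of our work concerns block diagonal tuples
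\[
A=A^{(1)}\oplus\cdots\oplus A^{(m)},\qquad A^{(i)}\in M_{d_i}(\cc)^n,\qquad b=\sum_id_i^2 .
\]
For a vector $w=(w_1,\dots,w_m)$ of nonnegative integers, set
\[
F_w=\bigoplus_i\cc^{d_i}\otimes\cc^{w_i},\qquad D(w)=\dim F_w=\sum_id_iw_i,\qquad \rho(w)=\sum_iw_i^2 .
\]
We write $D$ and $\rho$ when $w$ is understood. By the Cauchy--Schwarz inequality, $D\le\sqrt{b\rho}$.

The $A_j$ act on $F_w$ through the first tensor factors. A {\em block subspace} of $F_w$ is one of the form $\bigoplus_i\cc^{d_i}\otimes C_i$ with $C_i\subset\cc^{w_i}$. For any subspace $S\subset F_w$ let
\[
AS=\sum_jA_jS,\qquad \delta(S)=\dim AS-\dim S .
\]
If $X\in P^c_\nu(A)$ for some $\nu$, then $A(X)$ embeds $S\otimes\cc^\nu$ in $AS\otimes \cc^\nu$. In that case $\delta(S)\ge0$ for all $S$, and $AS=S$ for every block subspace $S$.

\begin{defn}
The block diagonal tuple $A$ is {\em reduced} if $P_\nu^c(A)\ne\emptyset$ for some $\nu$ and, for every $w$, each subspace $S\subset F_w$ with $\delta(S)=0$ is a block subspace. We reserve the letter $\nu$ for the least such size.
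\end{defn}

A tuple of $d\times d$ matrices is {\em indecomposable} if $\dim AS>\dim S$ whenever $0\ne S\subsetneq\cc^d$. Two tuples are {\em equivalent} if they differ by left and right multiplication by fixed invertible matrices.

\begin{lem}\label{lem:reduced}
Let $A$ be block diagonal as above.
\begin{enumerate}
\item[(a)] If the span of $A$ contains the identity and $A$ generates $\bigoplus_iM_{d_i}(\cc)$, then $A$ is reduced and $\nu=1$.
\item[(b)] If the blocks are indecomposable and pairwise inequivalent, and $P^c_N(A)\neq\emptyset$ for some $N$, then $A$ is reduced.
\item[(c)] If $A$ is reduced, then so is the transposed tuple $A^\top$, with the same $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $S\subset AS$. Hence $\delta(S)=0$ means that $S$ is a submodule of $F_w$ over $\bigoplus_iM_{d_i}(\cc)$, and the submodules are the block subspaces.

(b) View tuples as representations of the $n$-Kronecker quiver, with the weight given by the difference of the two dimensions. By King [Ki], the semistable representations form an abelian subcategory whose simple objects are the stable representations. Our blocks are stable and pairwise nonisomorphic. If $\delta(S)=0$, then $(S,AS)$ is a subobject of the semisimple object $(F_w,F_w)$. By Schur's lemma $S$ is a block subspace.

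(c) The identity $A^\top(X^\top)=A(X)^\top$ gives the claim about $\nu$. Suppose $\dim A^\top T=\dim T$, and let $S=(A^\top T)^\perp$ with respect to the standard bilinear form on $F_w$. Then $AS\subset T^\perp$ and $\dim T^\perp=\dim S$. So $\delta(S)=0$, and $T^\perp=AS=S$ is a block subspace. Therefore $T$ is one as well.
\end{proof}

Every tuple of square matrices with some $P_N^c(A)\neq\emptyset$ is equivalent to a block triangular tuple with indecomposable diagonal blocks. Deleting the off-diagonal blocks, and keeping one diagonal block from each equivalence class, changes none of the sets $P_N^c(A)$. By part (b), it therefore suffices to study reduced tuples.

\section{A dimension estimate}

Throughout this section $A$ is reduced. We first show that a subspace with small $\delta(S)$ is close to a block subspace.

\begin{lem}\label{lem:expand}
If $S\subset F_w$ lies in no proper block subspace, then
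\[
D(w)\le\dim S+\nu\,\delta(S)\sum_{i:\,w_i>0}d_i^2 .
\]
\end{lem}

\begin{proof}
Fix $X\in P^c_\nu(A)$ and write $A(X)^{-1}=\sum R_{kl}\otimes E_{kl}$. Let $g=R_{kl}A_j$. For $s\in S$, the vector $gs$ is the $k$-th component of $A(X)^{-1}(A_js\otimes e_l)$. The subspace $A(X)(S\otimes\cc^\nu)$ has codimension $\nu\delta(S)$ in $AS\otimes\cc^\nu$. Hence
\begin{equation}\label{eq:move}
\dim(S+gS)\le\dim S+\nu\delta(S).
\end{equation}

Let $\mathcal C$ be the unital algebra of operators on $F_w$ generated by all such $g$. Its dimension is at most $\sum_{w_i>0}d_i^2$. It has a basis $1=a_1,a_2,\dots$ in which each $a_r$ with $r>1$ equals $a_{r'}g$ for some $r'<r$ and some generator $g$. By (\ref{eq:move}), adding $a_rS$ to $a_1S+\dots+a_{r-1}S$ raises the dimension by at most $\nu\delta(S)$. So $\bar S=\mathcal CS$ has dimension at most $\dim S+\nu\delta(S)\dim\mathcal C$.

Since $\bar S$ is invariant under every $R_{kl}A_j$, the operator $A(X)^{-1}$ maps $A\bar S\otimes\cc^\nu$ into $\bar S\otimes\cc^\nu$. Thus $\delta(\bar S)=0$. So $\bar S$ is a block subspace containing $S$, and $\bar S=F_w$.
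\end{proof}

Suppose $w_{i_0}>0$. Write $F_w=F'\oplus E$, where $E$ is the last copy of $\cc^{d_{i_0}}$ and $F'$ is the sum of all the other copies of the spaces $\cc^{d_i}$.

\begin{lem}\label{lem:graph}
For fixed $t$ and $\delta$, the subspaces $T\subset F_w$ with
\[
T\cap F'=0,\qquad \dim T=t,\qquad\delta(T)=\delta
\]
form a family of dimension at most $\ \frac b4+\sqrt{b\rho}+\delta\,(b+\nu D)$.
\end{lem}

\begin{proof}
Such a $T$ is the graph of a linear map $\varphi:T_0\to F'$ with $T_0\subset E$. In particular $t\le\sqrt b$, and $T_0$ depends on at most $b/4$ parameters. Fix $T_0$, let $\delta_0=\delta(T_0)$, and put
\[
\mathcal R=\Big\{(\xi_1,\dots,\xi_n)\in T_0^n:\ \sum_jA_j\xi_j=0\Big\}.
\]
For a linear map $\psi$ from $T_0$ to $F'$ or to $\cc^{d_i}$, define $\widehat\psi$ on $\mathcal R$ by $\widehat\psi(\xi)=\sum_jA_j\psi(\xi_j)$. The projection $AT\to AT_0$ is onto and has kernel $\widehat\varphi(\mathcal R)$. Hence
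\begin{equation}\label{eq:rank}
\operatorname{rank}\widehat\varphi=\delta-\delta_0 .
\end{equation}

We first bound the space of maps $\varphi$ with $\widehat\varphi=0$. Let $H_i$ be the space of $\psi:T_0\to\cc^{d_i}$ with $\widehat\psi=0$, let $h_i=\dim H_i$, and let $J=\{i:h_i>\nu\delta_0d_i\}$. Bases of the spaces $H_i$, $i\in J$, combine into a map
\[
\Psi:T_0\longrightarrow\bigoplus_{i\in J}\cc^{d_i}\otimes\cc^{h_i}.
\]
By linear independence, its image $S$ lies in no proper block subspace. The rule $\sum A_j\xi_j\mapsto\sum A_j\Psi(\xi_j)$ is a well defined surjection $AT_0\to AS$. It kills $A(\ker\Psi)$, whose dimension is at least $\dim\ker\Psi$. Therefore $\delta(S)\le\delta_0$, and Lemma \ref{lem:expand} gives
\[
\sum_{i\in J}d_i(h_i-\nu\delta_0d_i)\le t .
\]
It follows that
\begin{equation}\label{eq:hom}
\dim\{\varphi:\widehat\varphi=0\}\le\sum_iw_ih_i\le\nu\delta_0D+t\max_iw_i\le\nu\delta_0D+\sqrt{b\rho}.
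\end{equation}

Next we find a subspace $\mathcal R'\subset\mathcal R$ of dimension at most $b$ such that $\widehat\varphi|_{\mathcal R'}=0$ implies $\widehat\varphi=0$. Choose general vectors of $\mathcal R$ one at a time. For each $i$, consider the space of $\psi:T_0\to\cc^{d_i}$ such that $\widehat\psi$ kills the vectors chosen so far. As long as this space is larger than $H_i$, a further general vector makes it smaller, and one vector does so for all such $i$ at once. The spaces start with dimension $td_i\le b$, so at most $b$ vectors are needed.

The kernel of the linear map $\varphi\mapsto\widehat\varphi|_{\mathcal R'}$ is thus bounded by (\ref{eq:hom}). The maps $\mathcal R'\to F'$ of rank at most $\delta-\delta_0$ form a variety of dimension at most $(\delta-\delta_0)(b+D)$. So the maps $\varphi$ satisfying (\ref{eq:rank}) depend on at most
\[
\nu\delta_0D+\sqrt{b\rho}+(\delta-\delta_0)(b+D)\le\sqrt{b\rho}+\delta(b+\nu D)
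\]
parameters.
\end{proof}

We now allow rectangular variables. For $X\in\X=M_{M\times K}(\cc)^n$, the pencil is a block diagonal map
\[
A(X):\bigoplus_i\cc^{d_i}\otimes\cc^K\longrightarrow\bigoplus_i\cc^{d_i}\otimes\cc^M .
\]
A {\em graded subspace of type $w$} of its domain is a sum $W=\bigoplus_iW_i$ with $W_i\subset\cc^{d_i}\otimes\cc^K$ and $\dim W_i=w_i$. These subspaces form a product of Grassmannians, of dimension $KD-\rho$.

\begin{defn}
A graded subspace $W$ is {\em regular} if $X\mapsto A(X)|_W$ maps $\X$ onto $\bigoplus_i\operatorname{Hom}(W_i,\cc^{d_i}\otimes\cc^M)$. It is {\em critical} if it is not regular but has a regular graded subspace of codimension one.
\end{defn}

Regularity is a Zariski open condition, it passes to graded subspaces, and $0$ is regular. Hence every nonregular graded subspace contains a critical one.

Regularity can be expressed in $F_w$. A {\em frame} of $W$ is a choice of basis $v_{ia}=\sum_lv_{ial}\otimes e_l$, $1\le a\le w_i$, in each $W_i$. Rearrange its entries into the vectors
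\[
u_l=\sum_{i,a}v_{ial}\otimes e_a\in F_w,\qquad 1\le l\le K,
\]
and let $S$ be their span. Since the $v_{ia}$ are independent, $S$ lies in no proper block subspace. Under the same rearrangement, $A(X)|_W$ becomes the $M$-tuple with entries $\sum_{j,l}(X_j)_{kl}A_ju_l$. So the equation $A(X)W=0$ imposes exactly $M\dim AS$ linear conditions on $X$, and $W$ is regular if and only if $AS=F_w$. In particular, regularity does not depend on $M$.

\begin{prop}\label{prop:count}
Let $N>4\nu^2b$ and $k=2N-8\nu^2b$. Consider the pairs $(X,W)$ with $W$ of type $w$ and $A(X)W=0$. Let $Y^{\rm reg}_w$ and $Y^{\rm cr}_w$ be the sets of such pairs with $W$ regular and critical, respectively.
\begin{enumerate}
\item[(a)] If $(M,K)=(N,N-1)$, then $\dim Y_w^{\rm reg}\le\dim\X-D-\rho$.
\item[(b)] If $(M,K)=(N,N-1)$ and $\rho\le k+1$, then
\[\dim Y_w^{\rm cr}\le\dim\X-\tfrac12(k+1+\rho).\]
\item[(c)] If $(M,K)=(N-1,N)$ and $w_i\le d_i$ for all $i$, then
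\[\dim Y_w^{\rm cr}\le\dim\X-\tfrac12(k+1).\]
\end{enumerate}
\end{prop}

\begin{proof}
In (a), the subspace $W$ depends on $KD-\rho$ parameters and imposes $MD$ conditions on $X$.

If $b=1$, every subspace of $F_w$ is a block subspace, so every $W$ is regular. We may therefore assume $b\ge2$. Let $W$ be critical. For some $i_0$, it has a frame that spans a regular subspace once the last vector of block $i_0$ is deleted. Such frames form an open set among all frames of $W$, and so depend on $\rho$ parameters.

For such a frame, $AS$ projects onto $F'$. Hence $T=(AS)^\perp$ is nonzero and $T\cap F'=0$. Moreover $S\subset(A^\top T)^\perp$. Let $t=\dim T$ and $\delta=\dim A^\top T-t$. If $\delta$ were $0$, then $A^\top T=T$ would be a block subspace by Lemma \ref{lem:reduced}(c), and $S$ would lie in the proper block subspace $T^\perp$. So $\delta\ge1$.

Fix $i_0$, $t$ and $\delta$. Lemma \ref{lem:graph}, applied to $A^\top$, bounds the number of parameters in $T$. The vectors $u_l\in(A^\top T)^\perp$ add at most $K(D-t-\delta)$ parameters, and $X$ is then subject to $M(D-t)$ conditions. Subtracting $\rho$ for the choice of frame, we see that this part of $Y^{\rm cr}_w$ has dimension at most $\dim\X-e$, where
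\begin{equation}\label{eq:e}
e=\delta(K-b-\nu D)+(M-K)(D-t)+\rho-\tfrac b4-\sqrt{b\rho}.
\end{equation}

In case (b), we have $2\nu D\le\nu^2b+\rho\le2N-7\nu^2b+1$. So the coefficient of $\delta$ in (\ref{eq:e}) is positive. Using $\delta\ge1$ and $t\le D\le\sqrt{b\rho}$, we obtain
\begin{align*}
2e-\rho&\ge2N-2-\tfrac52b+\rho-2(\nu+1)\sqrt{b\rho}\\
&\ge2N-2-\tfrac52b-(\nu+1)^2b\\
&\ge 2N-2-\tfrac{13}2\nu^2b\ \ge\ k+1 .
\end{align*}

In case (c), we have $D\le b$, and the coefficient of $\delta$ is again positive. Since $\rho-D-\sqrt{b\rho}\ge\rho-2\sqrt{b\rho}\ge-b$, we get $e\ge N-(\nu+\frac94)b$. Hence $2e\ge2N-\frac{13}2\nu^2b\ge k+1$.
\end{proof}

\section{A connectivity theorem}

We keep the assumptions that $A$ is reduced, $N>4\nu^2b$ and $k=2N-8\nu^2b$. Note that $k\ge2$. We first treat matrices with one column missing, where the spaces involved are simply connected and homology suffices. Let
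\[
\X=M_{N\times(N-1)}(\cc)^n,\qquad\M=\bigoplus_i\operatorname{Hom}(\cc^{d_i}\otimes\cc^{N-1},\cc^{d_i}\otimes\cc^N).
\]
Let $\mathcal S\subset\M$ be the set of injective elements, which is a product of complex Stiefel varieties. Let $\mathcal U=\{X\in\X:A(X)\in\mathcal S\}$. Finally, let $\X^\circ$ be the set of $X\in\X$ for which $\ker A(X)$ is regular. It contains $\mathcal U$. It is Zariski open, because Grassmannians are complete and nonregularity is a closed condition.

We shall pass from $\M$ to $\mathcal S$ by making the columns independent one at a time. Regard the elements of $\M$ as block diagonal matrices, and number their columns $1,\dots,\ell$, block after block. If column $s$ is the $a$-th column of block $i$, put
\[
\af_s=e_s+\operatorname{span}\{e_{s'}:\ s'<s,\ s'\text{ in block }i\},\qquad c_s=d_iN-a+1 .
\]
Column $s$ of $x\in\M$ depends on the earlier columns exactly when $xv=0$ for some $v\in\af_s$. For a set $I$ of columns let
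\[
\af_I=\prod_{s\in I}\af_s,\qquad c_I=\sum_{s\in I}c_s,\qquad\mu_I=2c_I-|I| .
\]

The components of any $v\in\af_I$ are independent. They span a graded subspace $\langle v\rangle$ of type $r$, where $r_i$ is the number of elements of $I$ in block $i$. Within block $i$ the $c_s$ are distinct integers greater than $d_i$. Hence
\begin{equation}\label{eq:mu}
\rho(r)+2D(r)\le\mu_I,\qquad c_I=ND(r)-\dim\af_I .
\end{equation}
For $0\le j\le\ell$ and $I\subset\{j+1,\dots,\ell\}$, define
\begin{align*}
\M(I,j)&=\{(x,v)\in\M\times\af_I:\ x\langle v\rangle=0,\ \text{columns $1,\dots,j$ of $x$ independent}\},\\
\X(I,j)&=\{(X,v)\in\X^\circ\times\af_I:\ (A(X),v)\in\M(I,j)\}.
\end{align*}

The space $\M(I,0)$ is a vector bundle over $\af_I$. Let $\af_I^{\rm reg}$ be the set of $v$ with $\langle v\rangle$ regular. Then $\X(I,0)$ is open in
\[
Y_I=\{(X,v)\in\X\times\af_I^{\rm reg}:\ A(X)\langle v\rangle=0\},
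\]
which is a vector bundle over $\af^{\rm reg}_I$ of total dimension $\dim\X-c_I$. In particular all the spaces $\M(I,j)$ and $\X(I,j)$ are smooth.

\begin{lem}\label{lem:base}
If $\mu_I\le k$, then $\X(I,0)\to\M(I,0)$ is $(k-\mu_I)$-connected.
\end{lem}

\begin{proof}
Call a graded subspace {\em terminal} if it is critical with $\rho\le k+1$, or regular with $\rho+2D\ge k+1$. By Proposition \ref{prop:count}(a) and (b), the pairs $(X,W)$ with $W$ terminal of type $w$ and $A(X)W=0$ have dimension at most $\dim\X-\frac12(k+1+\rho(w))$.

Let $Z_I$ be the set of $(X,v)\in\X\times\af_I$ such that $\langle v\rangle\subset W\subset\ker A(X)$ for some terminal $W$. Fix $W$ of type $w$, and suppose it contains some $\langle v\rangle$. If $s$ is the $a$-th largest element of $I$ in block $i$, then $W_i$ contains $a$ vectors that are independent modulo the span of the $e_{s'}$ with $s'<s$. So $\dim(W\cap\af_s)\le w_i-a$. The possible $v$ therefore depend on at most
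\[
\sum_i\sum_{a=1}^{r_i}(w_i-a)\le\tfrac12\big(\rho(w)-|I|\big)
\]
parameters. Consequently
\begin{equation}\label{eq:Z}
\dim Z_I\le\dim\X-\tfrac12(k+1+|I|)=\dim\X-c_I-\gamma_I,
\end{equation}
where $\gamma_I=\frac12(k+1-\mu_I)$. The same bound holds with $I$ replaced by any of its subsets.

First, $\af_I\setminus\af_I^{\rm reg}$ has codimension at least $\gamma_I$ in $\af_I$. Indeed, if $\langle v\rangle$ is not regular, then a minimal nonregular subfamily $(v_s)_{s\in J}$ spans a critical subspace. This subspace is terminal by (\ref{eq:mu}). Let $C_J$ be the set of points of $\af_J$ with critical span. The fibers of $Z_J$ over $C_J$ have dimension at least $\dim\X-c_J-\dim\af_J$, again by (\ref{eq:mu}). So (\ref{eq:Z}) shows that $C_J$ has codimension at least $\gamma_J\ge\gamma_I$ in $\af_J$.

Second, $Y_I\setminus\X(I,0)$ has codimension at least $\gamma_I$ in $Y_I$. Indeed, let $(X,v)$ be a point of this set. Join $\langle v\rangle$ to $\ker A(X)$ by a chain of graded subspaces whose dimensions increase by one. The first member is regular with $\rho+2D\le k$, and the last is not regular. Let $W$ be the first member that is nonregular or has $\rho+2D\ge k+1$. Its predecessor is regular, of a type $w'$ with $\rho(w')+2D(w')\le k$. So the type $w$ of $W$ satisfies $\rho(w)\le\rho(w')+2D(w')+1\le k+1$. In either case $W$ is terminal. Thus $(X,v)\in Z_I$, and (\ref{eq:Z}) applies.

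By (GP), the composite $\X(I,0)\to Y_I\to\af_I^{\rm reg}\to\af_I$ is $(k-\mu_I)$-connected. Since $\M(I,0)\to\af_I$ is a homotopy equivalence, the lemma follows.
\end{proof}

\begin{lem}\label{lem:stiefel}
The map $A:\mathcal U\to\mathcal S$ is $k$-connected.
\end{lem}

\begin{proof}
We prove by induction on $j$ that $\X(I,j)\to\M(I,j)$ is homologically $(k-\mu_I)$-connected for all $I\subset\{j+1,\dots,\ell\}$. For $j=0$ this is Lemma \ref{lem:base}, the statement being empty when $\mu_I>k$.

Let $j\ge1$ and $I'=I\cup\{j\}$, and suppose that column $j$ lies in block $i$. On $\M(I,j-1)$, the quotient of $\cc^{d_i}\otimes\cc^N$ by the earlier columns of block $i$ is a vector bundle of rank $c_j$. Column $j$ defines a section $\sigma$ of it. The set where $\sigma\ne0$ is $\M(I,j)$. At a zero of $\sigma$ there is a unique $v_j\in\af_j$ with $xv_j=0$, so the zero set is identified with $\M(I',j-1)$. The pullback of $\sigma$ divides $\X(I,j-1)$ into $\X(I,j)$ and $\X(I',j-1)$ in the same way.

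This pullback is transverse to the zero section. At a zero, the span of $\langle v\rangle$ and $v_j$ lies in $\ker A(X)$ and is therefore regular. So there are directions $X'$ with $A(X')\langle v\rangle=0$ and with $A(X')v_j$ arbitrary in $\cc^{d_i}\otimes\cc^N$. The derivative of the section in such a direction is the class of $A(X')v_j$. The same argument shows that $\sigma$ itself is transverse to the zero section.

By the Thom isomorphism, the pencil therefore induces a map between the exact sequences
\begin{multline*}
H_{q+1}(\mathcal Z(I,j-1))\to H_{q+1-2c_j}(\mathcal Z(I',j-1))\to H_q(\mathcal Z(I,j))\\
\to H_q(\mathcal Z(I,j-1))\to H_{q-2c_j}(\mathcal Z(I',j-1))
\end{multline*}
for $\mathcal Z=\X$ and $\mathcal Z=\M$. Since $\mu_{I'}=\mu_I+2c_j-1$, the five lemma completes the induction.

Taking $j=\ell$ and $I=\emptyset$, we see that $\mathcal U\to\mathcal S$ is homologically $k$-connected. The space $\mathcal S$ is simply connected. If $X\notin\mathcal U$, then $\ker A(X)$ contains a graded line, which is either regular or critical. By Proposition \ref{prop:count}(a) and (b), the set $\X\setminus\mathcal U$ has codimension at least $2$. So $\mathcal U$ is simply connected as well, and Whitehead's theorem finishes the proof.
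\end{proof}

It remains to put back the last column.

\begin{thm}\label{thm:main}
Let $A$ be a reduced tuple and let $N>4\nu^2b$. Then the map
\[
P_N^c(A)\longrightarrow G=\prod_{i=1}^mGL_{d_iN}(\cc),\qquad X\longmapsto A(X),
\]
is $(2N-8\nu^2b)$-connected.
\end{thm}

\begin{proof}
For $X\in\mathcal U$, the kernel of $A(X)^\top=A^\top(X^\top)$ has type $(d_1,\dots,d_m)$. Let $\mathcal U'\subset\mathcal U$ be the open set where this kernel is regular for $A^\top$. Outside $\mathcal U'$ the kernel contains a critical subspace with $w_i\le d_i$. By Proposition \ref{prop:count}(c), applied to $A^\top$, the set $\mathcal U\setminus\mathcal U'$ has codimension at least $\frac12(k+1)$.

Deleting the last column of every $X_j$ is a linear projection that maps $P_N^c(A)$ into $\mathcal U$. Let $P'\subset P^c_N(A)$ be the preimage of $\mathcal U'$. Its complement also has codimension at least $\frac12(k+1)$. By (GP) and Lemma \ref{lem:stiefel}, both $P'\to P_N^c(A)$ and $\mathcal U'\to\mathcal S$ are $k$-connected. Consider the commutative square
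\[
\begin{array}{ccc}
P'&\stackrel{A}{\longrightarrow}&G\\
\downarrow&&\downarrow\\
\mathcal U'&\stackrel{A}{\longrightarrow}&\mathcal S ,
\end{array}
\]
in which the right arrow is restriction to $\bigoplus_i\cc^{d_i}\otimes\cc^{N-1}$.

For $x=(x_i)\in\mathcal S$, let $Q_i$ be a $d_i\times d_iN$ matrix whose rows form a basis of $\ker x_i^\top$. It can be chosen continuously in $x$, locally. Adjoining $d_iN\times d_i$ matrices $y_i$ to the $x_i$ gives an element of $G$ exactly when all the $Q_iy_i$ are invertible. If $x=A(X)$ with $X\in\mathcal U'$, then regularity of the kernel says that the linear map
\[
M_{N\times1}(\cc)^n\longrightarrow\bigoplus_iM_{d_i}(\cc),\qquad Y\longmapsto\big(Q_iA^{(i)}(Y)\big)_i,
\]
is onto. Hence both vertical arrows are fiber bundles. In each of them the fiber is the preimage of $\prod_iGL_{d_i}(\cc)$ under a linear surjection. The map between fibers commutes with these surjections, so it is a homotopy equivalence.

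By the homotopy sequences of the two bundles, $P'\to G$ is $k$-connected. This map factors through the $k$-connected inclusion $P'\to P_N^c(A)$. So $P_N^c(A)\to G$ is $k$-connected.
\end{proof}

Bott periodicity now gives the homotopy groups.

\begin{corr}\label{cor:pi}
For $1\le q<2N-8\nu^2b$, the group $\pi_q(P_N^c(A))$ is $\zz^m$ if $q$ is odd and $0$ if $q$ is even. In the same degrees the integral cohomology of $P_N^c(A)$ is that of $U(\infty)^m$.
\end{corr}

The group $H_1(P_N^c(A),\zz)$ is free on the irreducible factors of $\det A(X)$. When $m=1$, the map to $H_1(G,\zz)=\zz$ records their multiplicities. So in this case the assertion about $H_1$ says that $\det A(X)$ is irreducible, in agreement with [HKV1] and [HKV2].

\section{A noncommutative Arnold--Brieskorn theorem}

Let $\B$ be a finite dimensional unital algebra, with $\B/\rad\B=\bigoplus_{i=1}^mM_{d_i}(\cc)$. Let $\tau_i$ be the trace on $\B$ that comes from the $i$-th summand. The cyclic cohomology of $\B/\rad\B$ vanishes in odd degrees. In degree $2l$ it has the basis
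\[
\phi_{i,l}(a_0,\dots,a_{2l})=\tau_i(a_0a_1\cdots a_{2l}),\qquad 1\le i\le m
\]
(see [Co]). The corresponding forms $\kappa_N(\phi_{i,l})=(\tau_i\otimes\tr)(\omega_A^{2l+1})$ are the high-order Jacobi forms studied in [CY].

\begin{thm}\label{thm:AB}
Suppose that $A$ generates $\B$ and that its span contains $1$. Let $b=\dim(\B/\rad\B)$ and $N>4b$. Then $A:P_N^c(A)\to GL_N(\B)$ is $(2N-8b)$-connected. In degrees less than $2N-8b$, the ring $H^*(P_N^c(A),\cc)$ is the free exterior algebra on the classes
\[
\kappa_N(\phi_{i,l}),\qquad 1\le i\le m,\quad l\ge0 .
\]
\end{thm}

\begin{proof}
A matrix over $\B$ is invertible if and only if it is invertible modulo the radical. So passing to $\B/\rad\B$ does not change $P_N^c(A)$. Also $GL_N(\B)$ is the preimage of $G$ under a linear surjection, and is therefore homotopy equivalent to $G$. The first claim now follows from Lemma \ref{lem:reduced}(a) and Theorem \ref{thm:main}.

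The ring $H^*(GL_a(\cc),\cc)$ is the exterior algebra on the forms $\tr((g^{-1}dg)^{2l+1})$ with $0\le l<a$. On the $i$-th factor of $G$, these forms pull back to $\kappa_N(\phi_{i,l})$. This gives the second claim.
\end{proof}

In particular, for the tuple of Example \ref{ex:cubic} we get $H^2(P_N^c(A),\cc)=0$ as soon as $N\ge38$. The next example shows that the range in Theorem \ref{thm:AB} has the right form.

\begin{exam}\label{ex:sharp}
Let $3\le m\le N+2$ and $r=m-1$. Choose distinct $a_1,\dots,a_r\in\cc$, and consider the pencil
\[
A(z)=(z_1,\ z_2-a_1z_1,\ \dots,\ z_2-a_rz_1)\in\B=\cc^m .
\]
After multiplication by a fixed invertible element of $\B$, it satisfies the hypotheses of Theorem \ref{thm:AB}. We claim that $P_N^c(A)\to GL_N(\B)$ is not $(2N-\dim\B+3)$-connected.

Let $\Omega_N$ be the set of $N\times N$ matrices $Z$ with no eigenvalue among the $a_s$. Substituting $X_2=X_1Z$ identifies our map with the product of the identity of $GL_N(\cc)$ and the map
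\[
\Omega_N\to GL_N(\cc)^r,\qquad Z\mapsto(Z-a_1,\dots,Z-a_r).
\]
It suffices to show that the latter is not injective on rational cohomology in degree $2N-r+2$.

Let $\widetilde\Omega$ be the variety of pairs consisting of $Z\in\Omega_N$ and a complete flag invariant under $Z$. It is smooth, and it is proper of degree $N!$ over $\Omega_N$. So pullback to $\widetilde\Omega$ is injective on rational cohomology. Let $\mathcal L_i$ be the successive quotients of the flag, let $x_i=c_1(\mathcal L_i)$, and let $\lambda_i$ be the eigenvalue of $Z$ on $\mathcal L_i$. Let $\theta_{i,s}$ be the winding class of $\lambda_i-a_s$. Then $\theta_{i,s}\theta_{i,s'}=0$, because $H^2(\Omega_1)=0$.

The class of $Z-a_s$ in $K^1(\widetilde\Omega)$ is $\sum_i[\mathcal L_i][\lambda_i-a_s]$, and its Chern character is $\sum_ie^{x_i}\theta_{i,s}$. Hence suitably normalized generators $\eta_{l,s}$ of degree $2l+1$, $0\le l<N$, of the cohomology of the $s$-th factor pull back to $\sum_ix_i^l\theta_{i,s}$. The nonzero class
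\[
\sum_{l_1+\dots+l_r=N-r+1}\eta_{l_1,1}\cdots\eta_{l_r,r}
\]
has degree $2N-r+2$. It pulls back to
\[
\sum_{i_1,\dots,i_r\ \text{distinct}}h_{N-r+1}(x_{i_1},\dots,x_{i_r})\,\theta_{i_1,1}\cdots\theta_{i_r,r},
\]
where $h_q$ is the complete symmetric polynomial of degree $q$. Since $\prod_i(1-x_i)=1$, each coefficient is, up to sign, the elementary symmetric polynomial of degree $N-r+1$ in the remaining $N-r$ classes $x_i$. So it vanishes, and the claim follows.
\end{exam}

Theorem \ref{thm:main} also applies to nonlinear expressions. A square matrix over the free algebra $\cc\langle x_1,\dots,x_n\rangle$ is an {\em atom} if it is not invertible and is not a product of two noninvertible square matrices. Two matrices $f,f'$ are {\em stably associated} if $f\oplus I=P(f'\oplus I)Q$ for some $P,Q$ that are invertible over the free algebra. A nonconstant polynomial is a product of atoms, and stably associated atoms are singular at the same matrix tuples. So the next theorem covers the invertibility set of every nonconstant polynomial.

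\begin{thm}\label{thm:poly}
Let $f_1,\dots,f_m$ be atoms of sizes $e_1,\dots,e_m$, no two of which are stably associated. Let $\mathcal D_N$ be the set of $X\in M_N(\cc)^n$ for which all the $f_i(X)$ are invertible. There is a constant $c$ such that, whenever $2N>c$, the map
\[
(f_1,\dots,f_m):\mathcal D_N\longrightarrow\prod_iGL_{e_iN}(\cc)
\]
is $(2N-c)$-connected.
\end{thm}

\begin{proof}
Each atom $f_i$ is stably associated to a pencil $L_i=A^{(i)}_0+\sum_jA_j^{(i)}x_j$ whose tuple of coefficients is indecomposable ([Coh, Theorems 5.8.3 and 5.8.8]). Moreover $\det f_i(X)$ is not identically zero in any sufficiently large size. Both facts are recalled in [HKV2, Section 2].

Add the $1\times1$ block $A^{(0)}=(1,0,\dots,0)$, which corresponds to the pencil $1$. Equivalent blocks give stably associated pencils, and an atom is not stably associated to $1$. So the $m+1$ blocks are pairwise inequivalent. By Lemma \ref{lem:reduced}(b) their direct sum $A$ is reduced. Put $c=8\nu^2b$.

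The map $(X_0,X)\mapsto(X_0,X_0X_1,\dots,X_0X_n)$ identifies $GL_N(\cc)\times\mathcal D_N$ with $P_N^c(A)$. Under this identification the blocks of the pencil become $X_0$ and $(I\otimes X_0)L_i(X)$. So Theorem \ref{thm:main} shows that $(L_1,\dots,L_m)$ is $(2N-c)$-connected on $\mathcal D_N$.

In the relation $f_i\oplus I=P_i(L_i\oplus I)Q_i$, the matrices $P_i(X)$ and $Q_i(X)$ are invertible on the contractible space $M_N(\cc)^n$. Hence $f_i\oplus I$ and $L_i\oplus I$ are homotopic as maps on $\mathcal D_N$. Finally, for $a\ge N$ the inclusion $GL_a(\cc)\to GL_{a+1}(\cc)$ is bijective on $\pi_q$ for $q<2N$. The theorem follows.
\end{proof}

For instance, the space of pairs of $N\times N$ matrices with invertible commutator has the homotopy groups of $U(N)$ in degrees less than $2N-c$.

\section{Tuples in a Banach algebra}

Without finite dimensionality the dimension estimates are unavailable, but the limiting form of Theorem \ref{thm:AB} survives. Its proof is much softer. It rests on the linearization trick of Higman [Hi], in the parametrized form used by Atiyah and Bott [AB].

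Let $A$ be a tuple in a unital Banach algebra, and suppose that its span $\mathcal V$ contains $1$. Let $\B_A$ be the closed linear span of the entries of all the inverses $A(X)^{-1}$. Inverting the matrices
\[
\begin{pmatrix}1&-A_j\\0&1\end{pmatrix},\qquad\begin{pmatrix}A(X)&-E_{kl}\\0&A(X')\end{pmatrix}
\]
shows that $\B_A$ contains $\mathcal V$ and is closed under products. So it is a unital Banach algebra.

Choose a dense sequence $X^1,X^2,\dots$ in the disjoint union of the sets $P_N^c(A)$, with every term repeated infinitely often. Let $N_s$ be the sum of the sizes of the first $s$ terms. Let $P^c_\infty(A)$ be the mapping telescope of the maps
\[
P^c_{N_s}(A)\longrightarrow P^c_{N_{s+1}}(A),\qquad X\longmapsto X\oplus X^{s+1}.
\]

\begin{thm}\label{thm:banach}
The space $P_\infty^c(A)$ is weakly homotopy equivalent to $GL_\infty(\B_A)$. Hence $\pi_q(P^c_\infty(A))\cong K_{q+1}(\B_A)$ for all $q\ge0$.
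\end{thm}

\begin{proof}
The set $P_N^c(A)$ is the preimage of $\mathcal V_N=M_N(\mathcal V)\cap GL_N(\B_A)$ under a linear surjection, so we may work with $\mathcal V_N$. Multiplication by constants identifies the telescope of the maps $g\mapsto g\oplus A(X^{s+1})$ on the groups $GL_{N_s}(\B_A)$ with the usual one. It therefore suffices to consider a map from a disk,
\[
g:(D^q,\partial D^q)\to(GL_{N_s}(\B_A),\mathcal V_{N_s}),
\]
and to find $s'>s$ such that $g\oplus L$ can be deformed into $\mathcal V_{N_{s'}}$ relative to the boundary. Here $L=A(X^{s+1})\oplus\dots\oplus A(X^{s'})$.

Extend $g|_{\partial D^q}$ to a map $h:D^q\to M_{N_s}(\mathcal V)$. Then $g-h$ is a uniform limit of finite sums
\[
\sum_af_a\,x_aE_{k_al_a},
\]
where the $f_a$ are continuous scalar functions vanishing on $\partial D^q$ and each $x_a$ is an entry of some $A(X^{s_a})^{-1}$. Since the terms of our sequence are repeated, we may take the $s_a$ distinct and greater than $s$. Invertibility is an open condition, so after a linear homotopy we may assume that $g-h$ equals such a sum.

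Take $s'$ larger than all the $s_a$, and factor each $f_a$ into two continuous functions vanishing on $\partial D^q$. Since the $x_a$ occur in different diagonal blocks of $L^{-1}$, we get $g=h+CL^{-1}C'$. Here $C$ and $C'$ are continuous functions with values in scalar matrices, and both vanish on $\partial D^q$. For $0\le t\le1$, the matrix
\[
\begin{pmatrix}g-t^2CL^{-1}C'&-tC\\ tC'&L\end{pmatrix}
\]
is invertible, because its Schur complement is $g$. It is independent of $t$ on $\partial D^q$. It equals $g\oplus L$ at $t=0$, and it has entries in $\mathcal V$ at $t=1$. This is the required deformation.
\end{proof}

\begin{exam}
Let $U,V$ be the unitary generators of the irrational rotation $C^*$-algebra $\mathcal A_\theta$, and let $A=(1,U,V)$. The algebra $\B_A$ contains $U^{\pm1}$ and $V^{\pm1}$, so it equals $\mathcal A_\theta$. By [PV] and [Ri], both $K$-groups of $\mathcal A_\theta$ are $\zz^2$, and the canonical trace $\tau$ maps $K_0$ onto $\zz+\theta\zz$. Hence $\pi_q(P_\infty^c(A))\cong\zz^2$ for every $q\geq 0$.

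For a projection $e$, the integral of $(\tau\otimes\tr)(g^{-1}dg)$ over the Bott loop $g(t)=e^{2\pi it}e+1-e$ is $2\pi i(\tau\otimes\tr)(e)$. By Theorem \ref{thm:banach}, the periods of $\kappa_N(\tau)$ over loops in the sets $P_N^c(A)$, $N\ge1$, are therefore exactly the numbers in $2\pi i(\zz+\theta\zz)$.
\end{exam}

\end{document}
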